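\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The generalised Jacobian conjecture and cycles at infinity]{The generalised Jacobian conjecture for affine surfaces with a cycle at infinity}
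\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth complex affine surfaces completable by a cycle of rational curves have a dominant endomorphism that is not an automorphism. This solves Miyanishi's generalised Jacobian problem for these surfaces. Apart from one explicit family and three open subsets of a Pell surface, such an endomorphism exists exactly when the monodromy at infinity is hyperbolic and the periods of the volume form are commensurable. We also show that the complement of a smooth or nodal plane cubic and the surface $x^3+y^3+z^3=1$ have non-proper \'etale endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth complex affine surface. A \emph{cyclic completion} of $U$ is a smooth projective surface $Y\supset U$ whose boundary $D=Y\setminus U$ is a cycle $D_1+\dots+D_n$ of $n\geq 2$ smooth rational curves with normal crossings. Its \emph{type} is the sequence $(d_1,\dots,d_n)$, where $d_i=D_i^2$, and its \emph{monodromy} is the matrix
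\begin{equation}
\mu=M(d_n)\cdots M(d_1),\qquad M(d)=\begin{pmatrix}-d&-1\\1&0\end{pmatrix}.
\end{equation}
The trace of $\mu$ depends only on $U$ and we denote it by $\tau(U)$. A surface with a cyclic completion carries a nowhere vanishing $2$-form $\omega$ with simple poles along $D$, unique up to a scalar. Thus these surfaces are the affine log Calabi--Yau surfaces with maximal boundary. We say that $U$ has \emph{rational periods} if $\omega$ can be scaled so that its integral over every class of $H_2(U,\Z)$ is rational.

In \cite{Mi85}, Miyanishi asked whether an \'etale endomorphism of an algebraic variety has to be finite. A variety for which this is always so is said to satisfy the \emph{generalised Jacobian conjecture}; see \cite{Mi15} for a survey. For $\A^n$ this is the usual Jacobian conjecture, which Alp\"oge disproved for $n\geq3$ (see \cite{Gao}). By results of Iitaka \cite[Chapter 11]{Ii}, the conjecture holds for varieties of log general type. Miyanishi already knew that it can fail for surfaces, and Dubouloz and Palka \cite{DP} found $\Q$-acyclic and simply connected counterexamples of log Kodaira dimension $-\infty$. The problem is therefore to decide which surfaces satisfy it.

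Both answers occur among surfaces with a cyclic completion. Abboud \cite{Ab} proved that all dominant endomorphisms of the complement of a triangle of lines in a smooth cubic surface are invertible. On the other hand, the Pell surface
\begin{equation}
\Pi=\{x^2-(t^2-1)y^2=1\}\subset\A^3
\end{equation}
is a group scheme over the $t$-line, and its power maps are \'etale and not proper. The endomorphisms of Pell surfaces were determined by Koll\'ar \cite{Ko}. Our main result decides the question for every surface with a cyclic completion. Write $L_\pm$ for the two lines $\{t=\pm1,\ x=-1\}$ of $\Pi$.

\begin{bigthm}\label{thm:main}
Let $U$ be a smooth complex affine surface with a cyclic completion. Then $U$ has a dominant endomorphism that is not an automorphism if and only if one of the following holds.
\begin{enumerate}
\item $\tau(U)<-2$ and $U$ has rational periods.
\item $U\simeq\{xy=P(z),\ z\neq0\}$, where $P$ is a nonzero polynomial whose roots are simple and are roots of unity.
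\item $U$ is isomorphic to $\Pi$, to $\Pi\setminus L_+$ or to $\Pi\setminus(L_+\cup L_-)$.
\end{enumerate}
The generalised Jacobian conjecture fails for $U$ if and only if $U$ is in this list and $U\not\simeq\G_m^2$.
\end{bigthm}

The torus is the case of a constant polynomial in (2). The endomorphisms in (2) and (3) are elementary. Those in (1) come from a stronger statement.

\begin{bigthm}\label{thm:hyperbolic}
Let $U$ and $U'$ be smooth complex affine surfaces with cyclic completions, such that $\tau(U)<-2$ and $\tau(U')<-2$. If $U$ has rational periods, then there are \'etale morphisms $U\to U'$ of arbitrarily large degree.
\end{bigthm}

Here are two examples. The second concerns the cluster algebras of rank two, with their presentation from \cite{BFZ}.

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item The complement of an irreducible nodal cubic in $\P^2$ has non-proper \'etale endomorphisms.
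\item For $a,b\geq1$, the algebra $\C[x,y,x',y']/(xx'-1-y^a,\ yy'-1-x^b)$ has an injective $\C$-algebra endomorphism that is not surjective if and only if $ab\geq5$ or $a=b=2$.
\end{enumerate}
\end{cor}

\subsection{Idea of the proof}
As in \cite{Ab}, we let an endomorphism act on the circle of valuations attached to the boundary cycle. Gross, Hacking and Keel \cite{GHK1} put an integral affine structure on the cone over this circle, and Mandel \cite{Ma} classified these structures according to the way straight lines wrap around the origin. We view the affine structure as a Hill equation with monodromy $\mu$. An endomorphism transforms this equation into itself up to a nonnegative potential, and it is proper if the potential vanishes. Sturm's comparison argument then forces properness when $\mu$ has finite order, and produces an invariant fibration when $\mu$ is parabolic of trace $-2$. In all cases it computes the degree of the endomorphism, and the condition on the periods follows from the Hodge index theorem.

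To prove Theorem \ref{thm:hyperbolic} we compose open embeddings with finite \'etale covers. Endomorphisms that factor through such a cover also appear in \cite{DP}. We add affine lines to $U$ until it acquires a large free cyclic symmetry, and we use mutations to map the quotient to $U'$.

\subsection{Surfaces with an elliptic curve at infinity}
The same ideas give partial results when the cycle is replaced by a smooth anticanonical curve.

\begin{bigthm}\label{thm:elliptic}
\leavevmode
\begin{enumerate}
\item Let $C=\{G=0\}\subset\P^2$ be a smooth cubic. Both $\P^2\setminus C$ and the affine surface $\{G(x,y,z)=1\}$ have a non-proper \'etale endomorphism of degree $3$.
\item Let $E$ be a smooth anticanonical curve on a del Pezzo surface $Y$. If $Y\setminus E$ has a dominant endomorphism that is not an automorphism, then the periods of its volume form are a lattice in $\C$.
\end{enumerate}
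\end{bigthm}

In particular the generalised Jacobian conjecture fails for $x^3+y^3+z^3=1$. We do not obtain a full classification for smooth boundaries, and we do not claim the converse of (2).

\section{The volume form and its periods}

\subsection{Anticanonical pairs}
By a theorem of Goodman \cite{Go}, the boundary of an affine surface in a smooth projective completion is the support of an effective ample divisor. We use this repeatedly. An \emph{anticanonical pair} $(Y,D)$ is a smooth projective rational surface with a cycle $D\in|-K_Y|$. Its \emph{interior} $Y\setminus D$ need not be affine.

\begin{lemma}
A cyclic completion of an affine surface is an anticanonical pair.
\end{lemma}

\begin{proof}
The Albanese map of $Y$ contracts $D$, which supports an ample divisor. So this map is constant and $H^1(Y,K_Y)=0$. A nowhere vanishing section of $(K_Y+D)|_D\simeq\OO_D$ therefore lifts to a section of $K_Y+D$. Its zero divisor is complete and contained in $Y\setminus D$, hence empty. Thus $K_Y\sim-D$, and $Y$ is rational by Castelnuovo's criterion.
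\end{proof}

The singular points of $D$ are called \emph{corners}. Blowing up a corner and taking the reduced total transform of $D$ gives a pair with the same interior. Blowing up a smooth point of $D$ and taking the strict transform of $D$ gives a pair whose interior has one more affine line. The divisorial valuations along which $\omega$ has a pole are the components of $D$ and those produced by successive corner blow-ups. Hence two cyclic completions of an affine surface are related by corner blow-ups and their inverses. The identity $M(a)M(b)=M(a-1)M(-1)M(b-1)$ shows that these operations preserve the conjugacy class of $\mu$.

Suppose $n\geq3$. Blowing up a corner on a component of square $0$ and contracting that component is an \emph{elementary transformation}. It changes the type by
\begin{equation}\label{eq:elementary}
(\dots,a,0,b,\dots)\longmapsto(\dots,a\pm1,0,b\mp1,\dots).
\end{equation}

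\subsection{Periods}
Let $(Y,D)$ be an anticanonical pair with interior $U$, and let $D^\perp\subset\Pic(Y)$ be the lattice orthogonal to all the $D_i$. Restriction to $D$ defines a homomorphism $\varphi:D^\perp\to\Pic^0(D)\simeq\C^*$. If $z$ is a coordinate on $D_i$ taking the values $0$ and $\infty$ at the corners, then $\OO_D(p-q)$ corresponds to $(z(p)/z(q))^{\pm1}$ for smooth points $p,q$ of $D$ on $D_i$. Let $\gamma\in H_2(U,\Z)$ be the class of a small real torus around a corner.

\begin{thm}[{\cite[\S I.5]{Lo}, see also \cite[\S3]{Fr}}]\label{thm:periods}
There is an exact sequence $0\to\Z\gamma\to H_2(U,\Z)\to D^\perp\to0$. If $\omega$ is scaled so that $\int_\gamma\omega=1$, then $\varphi(\alpha)=\exp(\pm2\pi i\int_{\tilde\alpha}\omega)$ for every $\alpha\in D^\perp$ and every lift $\tilde\alpha$ of $\alpha$.
\end{thm}

So $U$ has rational periods if and only if $\varphi$ has finite image. Moreover $\Pic(U)_\Q$, which is the image of $H^2(Y,\Q)$, is a hyperplane of $H^2(U,\Q)$.

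\subsection{Endomorphisms}
In this subsection $Y$ is rational, $U=Y\setminus D$ is affine, and $D\in|-K_Y|$ is either a cycle or a smooth curve. Let $f$ be a dominant endomorphism of $U$. The first lemma is standard.

\begin{lemma}\label{lem:etale}
We have $f^*\omega=c\,\omega$ for some $c\in\C^*$, and $f$ is \'etale. If $\deg f=1$, or if $f$ is proper and $\chi(U)\neq0$, then $f$ is an automorphism.
\end{lemma}

\begin{proof}
The form $f^*\omega$ is nonzero and has logarithmic poles at infinity, so it is a multiple of $\omega$. Since $\omega$ vanishes nowhere, $f$ is \'etale. If $\deg f=1$, then $f$ is an open embedding, hence an automorphism by \cite{Ax}. If $f$ is proper, then it is a finite covering and $\chi(U)=\deg f\cdot\chi(U)$.
\end{proof}

If $w$ is a normalised divisorial valuation of $\C(U)$, then $w\circ f^*=rv$ for a normalised divisorial valuation $v$ and an integer $r\geq1$. The ramification formula reads
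\begin{equation}\label{eq:ramification}
\ord_w(\omega)+1=r\,(\ord_v(\omega)+1).
\end{equation}
In particular, $\omega$ has a pole along $w$ if and only if it has a pole along $v$.

\begin{lemma}\label{lem:hodge}
The eigenvalues of $f^*$ on $\Pic(U)_\C$ have modulus at most $\sqrt{\deg f}$.
\end{lemma}

\begin{proof}
Let $H$ be an ample divisor supported on $D$. By the Hodge index theorem, $D^\perp_\R$ is negative definite, and so it maps isomorphically onto $\Pic(U)_\R$. Let $\alpha\in D^\perp_\R$ and let $\alpha'\in D^\perp_\R$ represent $f^*(\alpha|_U)$. Choose a blow-up $\pi:\tilde Y\to Y$, which is an isomorphism over $U$, such that $f$ extends to a morphism $\tilde f:\tilde Y\to Y$. Then $\tilde f^*\alpha=\pi^*\alpha'+\beta$, with $\beta$ supported on $\tilde Y\setminus U$.

The class $\pi^*\alpha'$ is orthogonal to every curve of $\tilde Y\setminus U$, hence to $\beta$ and to $\tilde f^*H$. As $\alpha\cdot H=0$, we get $\beta\cdot\tilde f^*H=0$, and therefore $\beta^2\leq0$. So $(\deg f)\,\alpha^2=\alpha'^2+\beta^2\leq\alpha'^2$. This says that $f^*$ has norm at most $\sqrt{\deg f}$ for the Euclidean norm $\sqrt{-\alpha^2}$.
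\end{proof}

\section{Toric models and mutations}

\subsection{Seeds}
Let $x,y$ be the coordinates of $\G_m^2$. For $n\in\R^2$ let $v_n$ be the monomial valuation with $(v_n(x),v_n(y))=n$, and write $n\wedge n'=\det(n,n')$. A primitive vector $e\in\Z^2$ defines a toric divisor, whose open orbit we denote by $O_e\simeq\G_m$. A basis $(s,z)$ of the character lattice is \emph{adapted} to $e$ if
\[
v_e(s)=1,\qquad v_e(z)=0,\qquad \frac{ds}{s}\wedge\frac{dz}{z}=\frac{dx}{x}\wedge\frac{dy}{y}.
\]
Then $z$ is a coordinate on $O_e$ and $v_n(z)=e\wedge n$.

A \emph{seed} $S$ is a finite subset of $\bigsqcup_eO_e$. A point of $S\cap O_e$ has \emph{direction} $e$. Take a smooth complete fan whose rays include the directions of $S$, blow up $S$ in the corresponding toric surface, and let $D=\sum D_e$ be the strict transform of the toric boundary. This is an anticanonical pair with $\omega=\frac{dx}{x}\wedge\frac{dy}{y}$, and its interior $U(S)$ does not depend on the fan. It is the disjoint union of $\G_m^2$ and of one affine line for each point of $S$. So $\chi(U(S))=|S|$, and an inclusion of seeds gives an open embedding of surfaces. The poles of $\omega$ are exactly the valuations $v_e$.

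By \cite[Proposition 1.3]{GHK1}, every anticanonical pair is obtained, after corner blow-ups, from a toric pair by successively blowing up smooth points of the boundary. If the interior contains no complete curve, then none of these points is infinitely near to another, and the interior is of the form $U(S)$.

\begin{lemma}\label{lem:quadrant}
Let $(Y,D)$ be an anticanonical pair of type $(0,0,d_3,\dots,d_n)$, with $n\geq4$, whose interior $U$ contains no complete curve. Then $U\simeq U(S)$ for a seed with directions in $\R_{\geq0}^2$. If $n=4$, the only directions are $(1,0)$ and $(0,1)$.
\end{lemma}

\begin{proof}
The curves $D_1$ and $D_2$ are the fibres over $\infty$ of two $\P^1$-fibrations $x,y:Y\to\P^1$. Since $D_1\cdot D_2=1$, the morphism $(x,y):Y\to\P^1\times\P^1$ is birational. The chain $D_3+\dots+D_{n-1}$ is disjoint from $D_1$, so we may assume that it lies in $\{x=0\}$. Similarly we may assume that $D_4+\dots+D_n$ lies in $\{y=0\}$. The image of $D$ is anticanonical, so it is the whole toric boundary.

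Because $K_Y+D\sim0$, the morphism $(x,y)$ is a composition of blow-ups of corners and of smooth boundary points, and we can perform the corner blow-ups first. No centre lies on $\{x=\infty\}$ or $\{y=\infty\}$, as $D_1^2=D_2^2=0$. If $n=4$ there is no corner blow-up.
\end{proof}

\subsection{Mutations}
The next lemma is the geometric form of cluster mutation, from \cite[\S3]{GHK2}.

\begin{lemma}\label{lem:mutation}
Suppose that $U(S)$ contains no complete curve. Let $p\in S$ have direction $e$, and choose one of the two open half-planes bounded by $\R e$. Then $U(S)\simeq U(S')$, where $S'$ is in bijection with $S$ and the directions change as follows. The direction of $p$ becomes $-e$. A direction $n$ in the chosen half-plane becomes $n+|e\wedge n|\,e$. The directions of the other points do not change.
\end{lemma}

\begin{proof}
Let $(s,z)$ be adapted to $e$. Replacing $z$ by $z^{-1}$ if necessary, the chosen half-plane is $\{v_n(z)<0\}$. Use a fan containing $\pm e$. Then $z$ is a $\P^1$-fibration with sections $D_{\pm e}$. The fibre $\{z=z(p)\}$ contains the exceptional curve $E$ over $p$ and the strict transform $E'$ of the toric fibre. No point of $S\cap O_{-e}$ lies on this toric fibre, since otherwise $E'$ would be a complete curve in $U(S)$. So $E'$ is a $(-1)$-curve meeting $D_{-e}$.

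Contracting $E'$ instead of $E$ gives another toric surface, whose torus has coordinates $s'=s/(1-z/z(p))$ and $z$. The new directions are read off from $v_n(s')=v_n(s)+\max(0,-v_n(z))$.
\end{proof}

A seed has \emph{shape} $(a,b;m)$ if it consists of $a$ points with direction $e$ and $b$ points with direction $e'$, where $|e\wedge e'|=m\geq1$. We use the same word for the surface $U(S)$. Let $V_m$ be the surface of shape $(m,m;1)$ whose seed consists of the $m$-th roots of unity on $O_{(1,0)}$ and on $O_{(0,1)}$. It is the affine surface
\[
V_m=\{xx'=1-y^m,\ yy'=1-x^m\}\subset\A^4.
\]

\begin{lemma}\label{lem:shapes}
Let $U$ be a surface of shape $(a,b;m)$ that contains no complete curve.
\begin{enumerate}
\item If $a=b=1$, there is a finite \'etale morphism $V_m\to U$ of degree $m$.
\item If $a=a_1+a_2$, then $U$ has an open subset of shape $(a_1,a_2;bm^2)$.
\item If $(a,b;m)=(2,1;2)$, then $U$ has an open subset of shape $(1,1;2j)$ for every $j\geq1$.
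\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\Z e+\Z e'\subset\Z^2$ defines a finite toric morphism $\A^2\setminus\{0\}\to\G_m^2\cup O_e\cup O_{e'}$ of degree $m$. It is \'etale because $e$ and $e'$ are primitive in both lattices. The preimage of each point of the seed is a coset of the $m$-th roots of unity on one axis. After rescaling $x$ and $y$ we obtain the seed of $V_m$. Finally, blowing up commutes with \'etale base change.

(2) Mutate at $a_1$ points of direction $e$, choosing each time the half-plane that does not contain $e'$. Their direction becomes $-e$ and nothing else changes. Then mutate at the $b$ points of direction $e'$, choosing each time the half-plane that contains $e$. We now have $a_1$ points of direction $-e$ and $a_2$ points of direction $e+bm\,e'$. Discard the other points.

(3) Set $e_j=e+j(e+e')$ and $e'_j=e'-j(e+e')$, so that
\[
e_j\wedge e'_j=e\wedge e'=\pm2,\qquad e_j\wedge e=-j\,(e\wedge e').
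\]
We claim that $U$ has a seed with directions $e,e_j,e'_j$ for every $j\geq0$. This holds for $j=0$. Given such a seed, mutate at the point of direction $e_j$, choosing the half-plane that contains $e'_j$. This half-plane does not contain $e$. The new directions are $e$, $-e_j=e'_{j+1}$ and $e'_j+2e_j=e_{j+1}$, which proves the claim. The points of directions $e$ and $e_j$ form a seed of shape $(1,1;2j)$.
\end{proof}

\section{Valuations and the circle at infinity}

In this section $U=U(S)$ is affine, and $q_e$ is the number of points of $S$ with direction $e$.

\subsection{A Hill equation}
Let $\psi$ be a continuous function on $\R^2$ that is linear on each cone of a rational fan. Let $\psi_-$ and $\psi_+$ be the linear forms that agree with $\psi$ just before and just after the ray of a primitive vector $e$, in the counterclockwise order. Define numbers $\beta_e\psi$ and $\nabla_e\psi$ by
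\begin{equation}\label{eq:bend}
\psi_+(n)-\psi_-(n)=(\beta_e\psi)\;e\wedge n,\qquad \nabla_e\psi=\beta_e\psi-q_e\psi(e).
\end{equation}
Refine the fan so that it is smooth and contains $e$ and the directions of $S$. Let $e_\pm$ be the neighbours of $e$ and set $D_\psi=\sum_{e'}\psi(e')D_{e'}$. Since $e_-+e_+=-(D_e^2+q_e)\,e$, we have
\begin{equation}\label{eq:nabla}
\nabla_e\psi=\psi(e_-)+D_e^2\,\psi(e)+\psi(e_+)=D_\psi\cdot D_e.
\end{equation}

These definitions are local, so they also apply to homogeneous functions on the universal cover of $\R^2\setminus\{0\}$. We identify such a function with its restriction $\psi(\theta)$, $\theta\in\R$, to the universal cover of the unit circle. At the angle of $e$, the derivative $\psi'$ jumps by $|e|\,\beta_e\psi$. Writing $\delta_e$ for the Dirac mass at this angle, we get an equality of measures on $\R$,
\begin{equation}\label{eq:hill}
\LL\psi:=\psi''+\psi-\sum_e q_e|e|^2\,\psi\,\delta_e=\sum_e|e|\,(\nabla_e\psi)\,\delta_e,
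\end{equation}
where the sums run over the lifts of the primitive vectors.

A \emph{solution} is a continuous function on $\R$ with $\LL\psi=0$. These are the linear functions for the affine structure of \cite{GHK1}. They form a vector space of dimension two. By \eqref{eq:nabla}, translation by $2\pi$ acts on this space by the matrix $\mu$. As for any Hill equation, a nonzero solution has simple zeros, and the solutions vanishing at a given point form a line. The Wronskian of two solutions is constant, so the zeros of independent solutions interlace.

\begin{lemma}
Every solution has a zero on every half-line of $\R$.
\end{lemma}

\begin{proof}
Let $h$ be the piecewise linear function of an effective ample divisor with support $D$. It is positive and $2\pi$-periodic, and $\LL h$ is a nonzero positive periodic measure by \eqref{eq:nabla}. Suppose that a solution $\psi$ is positive on $[\theta_0,+\infty)$. The function $W=\psi'h-\psi h'=h^2(\psi/h)'$ satisfies $dW=-\psi\,\LL h$, so it is nonincreasing there. It cannot become negative, since $\psi/h$ would then tend to $-\infty$. So $\psi/h$ is nondecreasing, and $\psi$ is bounded below by a positive constant. But then $W$ tends to $-\infty$, a contradiction. The other half-lines are treated in the same way.
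\end{proof}

For $\theta\in\R$, take a nonzero solution vanishing at $\theta$ and let $J(\theta)>\theta$ be its next zero. By the lemma and the interlacing property, $J$ is an increasing bijection of $\R$, hence a homeomorphism. It commutes with translation by $2\pi$.

\subsection{The action of an endomorphism}
Let $f$ be a dominant endomorphism of $U$ with $f^*\omega=c\,\omega$. Define a piecewise linear map $F:\R^2\to\R^2$ by $F(n)=(v_n(f^*x),v_n(f^*y))$. By \eqref{eq:ramification}, for every primitive $e$ there are a primitive $e'$ and an integer $r_e\geq1$ with $v_e\circ f^*=r_ev_{e'}$. Thus $F(e)=r_ee'$.

\begin{prop}\label{prop:tropical}
\leavevmode
\begin{enumerate}
\item The number $c$ is an integer, and $F$ has determinant $c$ on each cone where it is linear. So $F$ induces a covering of the circle of rays. If this covering has $\ell$ sheets, then $\deg f=\ell\,|c|$.
\item There are integers $\varepsilon_e\geq0$, almost all zero, such that for every piecewise linear function $\psi$ defined near the ray of $e'$,
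\begin{equation}\label{eq:defect}
\nabla_e(\psi\circ F)=\frac{|c|}{r_e}\,\nabla_{e'}\psi+\varepsilon_e\,\psi(e').
\end{equation}
\item If all the $\varepsilon_e$ vanish, then $f$ is proper.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $e$ and write $r=r_e$. Let $(s,z)$ and $(s',z')$ be adapted to $e$ and $e'$. In $\C(z)((s))$ we have
\[
f^*s'=s^r\bigl(h(z)+O(s)\bigr),\qquad f^*z'=\rho(z)+O(s),
\]
with $h,\rho\in\C(z)^*$. Taking the residue of $f^*\omega=c\,\omega$ along $D_e$ gives $r\,d\rho/\rho=c\,dz/z$. So $\rho=\lambda z^k$, where $k=c/r$ is a nonzero integer. Use the linear coordinates $(a,b)=(v_n(s),v_n(z))$ near $e$, and the analogous ones near $e'$. For $b/a$ small,
\begin{equation}\label{eq:localF}
F(a,b)=\begin{cases}(ra+b\ord_0h,\ kb)&\text{if }b\geq0,\\ (ra-b\ord_\infty h,\ kb)&\text{if }b\leq0.\end{cases}
\end{equation}
Both linear maps have determinant $rk=c$.

By \eqref{eq:ramification}, the valuations lying over $v_{e'}$ in the extension $\C(U)/f^*\C(U)$ are the $\ell$ valuations $v_e$ with $F(e)\in\R_{>0}e'$. Each has ramification index $r_e$ and residue degree $|c|/r_e$. Hence $\deg f=\ell\,|c|$.

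(2) Let $P(z)$ and $Q(z')$ be the monic polynomials with simple roots at $S\cap O_e$ and at $S\cap O_{e'}$. Away from the corners, $\sigma=s/P(z)$ is a local equation of $D_e$, and $\sigma'=s'/Q(z')$ is a local equation of $D_{e'}$. We have
\[
f^*\sigma'=\sigma^r\bigl(\eta(z)+O(\sigma)\bigr),\qquad \eta=\frac{h\,P^r}{Q\circ\rho}.
\]
Set
\[
\varepsilon_e=-\sum_{p\in O_e}\ord_p\eta=\ord_0h+\ord_\infty h-rq_e+|k|\,q_{e'}.
\]
By \eqref{eq:localF}, $\beta_e(\psi\circ F)=|k|\,\beta_{e'}\psi+(\ord_0h+\ord_\infty h)\,\psi(e')$, and \eqref{eq:defect} follows. If $F$ is linear near $e$ and $q_e=q_{e'}=0$, then $\varepsilon_e=0$. This leaves finitely many $e$.

It remains to show that $\ord_p\eta\leq0$ for every $p\in O_e$, viewed as a point of $D_e$. Take a cyclic completion containing $D_{e'}$ and a very ample effective divisor whose support is the boundary. A general section of this divisor is a function $g\in\OO(U)$ that has the form $u\,\sigma'^{-m}$ near the point $\rho(p)\in D_{e'}$, with $m>0$ and $u$ a unit. The function $\tilde g=\sigma^{rm}f^*g$ has no pole near $p$: it has none along $D_e$, and $f^*g$ is regular on $U$. So $\tilde g$ is regular at $p$. Its restriction to $D_e$ is $(u\circ\rho)\,\eta^{-m}$. Hence $\ord_p\eta\leq0$.

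(3) It suffices to find a completion such that every boundary point $p$ has the following property: for some $g\in\OO(U)$, the function $|g\circ f|$ tends to infinity at $p$. If $\varepsilon_e=0$, then $\ord_p\eta=0$ for all $p\in O_e$. So $\tilde g(p)\neq0$, and the function $g$ from (2) works at $p$.

For the corners, let $g_1,\dots,g_N$ be nonzero generators of $\OO(U)$, and write each $f^*g_j$ as a quotient of Laurent polynomials. Choose a smooth fan so fine that each of these Laurent polynomials is a monomial times a unit at every corner, and that on each cone $\min_jv_n(f^*g_j)$ is attained by a single index $j$. This minimum is negative on every ray of the fan, since $v_{e'}$ has no centre on $U$. At the corner corresponding to such a cone, $f^*g_j$ is then a unit times a monomial with two negative exponents. So $g_j$ works there.
\end{proof}

\subsection{Sturm comparison}
From now on we assume $c>0$, which can be arranged by replacing $f$ with $f^2$. The covering induced by $F$ lifts to an increasing homeomorphism $\Phi$ of $\R$, with $\Phi(\theta+2\pi)=\Phi(\theta)+2\pi\ell$. Let $B\subset\R$ be the set of angles of the vectors $e$ with $\varepsilon_e>0$.

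\begin{prop}\label{prop:sturm}
For every $\theta\in\R$ we have $\Phi(J(\theta))\leq J(\Phi(\theta))$. The inequality is strict if $B$ meets the open interval $(\theta,J(\theta))$.
\end{prop}

\begin{proof}
Let $\psi$ and $\tilde\psi$ be solutions that vanish at $\theta$ and at $\Phi(\theta)$ respectively, and are positive just after. Let $\xi=\tilde\psi\circ F$, the composition being taken for homogeneous functions on the universal cover. Then $\xi$ is a positive function times $\tilde\psi\circ\Phi$. So it vanishes at $\theta$ and stays positive until $\theta_2=\Phi^{-1}J\Phi(\theta)$. By \eqref{eq:hill} and \eqref{eq:defect},
\[
\LL\xi=\xi\,\nu,\qquad\text{where}\quad \nu=\sum_e\frac{\varepsilon_e|e|^2}{r_e}\,\delta_e
\]
is a positive measure with support $B$.

Suppose that $\theta_2\leq J(\theta)$. The function $W=\xi'\psi-\xi\psi'$ vanishes at $\theta$ and satisfies $dW=\xi\psi\,\nu$. Therefore
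\[
0\leq\int_{(\theta,\theta_2)}\xi\psi\,d\nu=\xi'(\theta_2^-)\,\psi(\theta_2).
\]
Since $\xi'(\theta_2^-)<0$ and $\psi(\theta_2)\geq0$, both sides vanish. Thus $\theta_2=J(\theta)$, and $B$ does not meet $(\theta,J(\theta))$. This proves both assertions.
\end{proof}

\begin{cor}\label{cor:degree}
We have $\ell=1$ and $\deg f=c$. If $\deg f\geq2$, then $U$ has rational periods.
\end{cor}

\begin{proof}
The function $J(\theta)-\theta$ is continuous, positive and periodic. So the translation number $\kappa=\lim_mJ^m(0)/m$ is positive. Iterating Proposition \ref{prop:sturm} gives $\Phi(J^m(0))\leq J^m(\Phi(0))$. Dividing by $m$ and passing to the limit, we get $\ell\kappa\leq\kappa$. Hence $\ell=1$ and $\deg f=c$.

If $c\geq2$, then $c>\sqrt{\deg f}$. By Lemma \ref{lem:hodge}, $c$ is not an eigenvalue of $f^*$ on the hyperplane $\Pic(U)_\Q$ of $H^2(U,\Q)$. So the eigenspace of the integer $c$ is a line defined over $\Q$. This line contains the class of $\omega$.
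\end{proof}

\begin{cor}\label{cor:finite}
If $\mu$ has finite order, then $f$ is proper.
\end{cor}

\begin{proof}
Suppose $\mu^j=1$. All solutions are $2\pi j$-periodic, so for each $\theta$ there is a unique $m\geq1$ with $J^m(\theta)=\theta+2\pi j$. Only finitely many values of $m$ occur, and each occurs on a closed set. Hence $m$ does not depend on $\theta$. As $\ell=1$, the map $\Phi$ commutes with $J^m$. So the inequalities
\[
\Phi J^m\leq J\Phi J^{m-1}\leq\dots\leq J^m\Phi
\]
are all equalities, and $\Phi J=J\Phi$. The intervals $(\theta,J(\theta))$ cover $\R$, so $B$ is empty by Proposition \ref{prop:sturm}. We conclude with Proposition \ref{prop:tropical}(3).
\end{proof}

For a triangle of lines on a cubic surface the type is $(-1,-1,-1)$ and $\mu=-1$. In this case Corollary \ref{cor:finite} is due to Abboud \cite{Ab}.

\begin{cor}\label{cor:fibration}
Suppose that $U$ has a cyclic completion $Y$ of type $(0,b)$ with $b\neq0$. Let $t:Y\to\P^1$ be the $\P^1$-fibration with $t^{-1}(\infty)=D_1$. Then $f$ fixes the valuation of $D_2$ up to a scalar, and $f^*t\in\C[t]$.
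\end{cor}

\begin{proof}
Let $v_{e_0}$ be the valuation of $D_2$, and let $Z=\theta_0+2\pi\Z$ be the set of angles of $e_0$. The piecewise linear function $\psi(n)=-v_n(t)$ corresponds to the pullback of the fibre $D_1$. It vanishes on the ray of $e_0$ and is positive on all other rays. By \eqref{eq:nabla}, $\nabla_e\psi=0$ for $e\neq e_0$. So $\psi$ agrees with a solution on $[\theta_0,\theta_0+2\pi]$, and $J(\theta)=\theta+2\pi$ for $\theta\in Z$.

Conversely, if $J(\theta)=\theta+2\pi$, then the solutions vanishing at $\theta$ form an eigenline of $\mu$. The matrix $\mu=M(b)M(0)$ has trace $-2$ and is different from $-1$, so it has only one eigenline, and $\theta\in Z$. By periodicity, $J(\theta)-\theta-2\pi$ has a constant sign outside $Z$.

If the sign is positive, take $\theta$ with $\Phi(\theta)\in Z$. Then
\[
\Phi(\theta+2\pi)\leq\Phi J(\theta)\leq J\Phi(\theta)=\Phi(\theta+2\pi),
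\]
so $\theta\in Z$. If the sign is negative, take $\theta\in Z$. Then
\[
\Phi(\theta)+2\pi=\Phi J(\theta)\leq J\Phi(\theta)\leq\Phi(\theta)+2\pi,
\]
so $\Phi(\theta)\in Z$. In both cases $F$ preserves the ray of $e_0$. Hence $f^*t$ has no pole along $D_2$. Its only pole on $Y$ is then the fibre $D_1$, so it is a polynomial in $t$.
\end{proof}

\section{Normal forms}

The following list is close to Mandel's classification \cite{Ma}. We give a proof, since we need the additional information in case (d).

\begin{prop}\label{prop:normal}
Let $U$ be a smooth affine surface with a cyclic completion. At least one of the following holds.
\begin{enumerate}
\item[(a)] The monodromy has finite order.
\item[(b)] $U\simeq\{xy=P(z),\ z\neq0\}$, where $P$ has simple nonzero roots. Here $\tau(U)=2$.
\item[(c)] $U$ has a cyclic completion of type $(0,b)$ with $b\neq0$. Here $\tau(U)=-2$.
\item[(d)] $\tau(U)<-2$, the surface $U$ has a cyclic completion of type $(0,0,d_3,\dots,d_n)$ with $n\geq4$, and there is an \'etale morphism to $U$ from a surface of shape $(2,1;2)$.
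\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a quadrant.} Contract $(-1)$-curves of $D$ until $n=2$ or none is left. The intersection matrix of $D$ is not negative semidefinite. So if $n\geq3$, some $d_i$ is nonnegative.

Suppose $n=2$ and $d_1\geq d_2$, so that $\tau(U)=d_1d_2-2$. If $d_1<0$, then $d_1d_2\in\{1,2,3\}$ and (a) holds. If $d_1=0$, then (c) holds, or $d_2=0$ and $\mu=-1$. If $d_1>0$, blow up a corner.

We are left with the case where $n\geq3$ and $d_1\geq0$. By corner blow-ups we reach $d_1=0$ and $n\geq4$, and by \eqref{eq:elementary} we reach $d_2=0$. By Lemma \ref{lem:quadrant}, $U=U(S)$ with directions in $\R^2_{\geq0}$.

\emph{Step 2: the trace.} List the directions $e_1,\dots,e_q$ of $S$ counterclockwise, with multiplicity, and put $m_{ij}=e_i\wedge e_j\geq0$ for $i<j$. On a cone containing no direction of $S$, a solution has the form $n\mapsto u\wedge n$. By \eqref{eq:bend}, each $e_i$ changes $u$ into $u+(u\wedge e_i)e_i$. Expanding the product of these transvections gives
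\begin{equation}\label{eq:trace}
\tau(U)=2-\Sigma,\qquad \Sigma=\sum_{k\geq2}\ \sum_{i_1<\dots<i_k}m_{i_1i_2}\cdots m_{i_{k-1}i_k}\cdot m_{i_1i_k}.
\end{equation}
For the shape $(a,b;m)$ we get $\Sigma=abm^2$. If there are at least three distinct directions, then $\Sigma\geq4$.

If $\Sigma=0$, there is at most one direction and (b) holds. If $1\leq\Sigma\leq3$, then (a) holds.

\emph{Step 3: the case $\Sigma=4$.} Up to $\mathrm{GL}_2(\Z)$ there are four possibilities. We list them with the type of the completion given by the coarsest smooth fan that contains the directions and $(\pm1,0),(0,\pm1)$:
\[
\begin{array}{ll}
\text{shape }(4,1;1)&(0,0,-4,-1),\\
\text{shape }(2,2;1)&(0,0,-2,-2),\\
\text{directions }(1,0),(1,1),(0,1)\quad&(0,0,-2,-2,-2),\\
\text{directions }(1,0),(1,2)&(0,0,-2,-2,-2,-2).
\end{array}
\]
In the first case, contractions and elementary transformations give successively $(1,0,-3)$, $(-1,0,-1)$ and $(1,0)$. In the other cases, let $j$ be the number of entries $-2$. An elementary transformation at $D_1$ gives $(0,-1,-2,\dots,-2,-1)$, and $j$ contractions starting from the left give $(j,0)$. So (c) holds.

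\emph{Step 4: the case $\Sigma\geq5$.} Call a surface \emph{good} if it receives an \'etale morphism from a surface of shape $(2,1;2)$. None of the surfaces below contains a complete curve. By Lemma \ref{lem:shapes}(2), surfaces of shape $(3,2;1)$ are good, and hence so are those of shape $(5,1;1)$. For $m\geq3$, the surface $V_m$ has an open subset of shape $(3,2;1)$. So surfaces of shape $(1,1;m)$ with $m\geq3$ are good, by Lemma \ref{lem:shapes}(1).

A seed of shape $(a,b;m)$ with $abm^2\geq5$ contains a seed of one of these shapes or of shape $(2,1;2)$. This settles the case of two directions.

Now let $e,e',e''$ be three distinct directions of $S$, in counterclockwise order. Mutate at $j$ points of direction $e'$, choosing the half-plane that contains $e''$. Then $e$ does not change, and $e''$ is replaced by a vector whose determinant with $e$ is
\[
e\wedge e''+j\,(e\wedge e')(e'\wedge e'').
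\]
If this number can be made at least $3$, then $U$ is good. Otherwise, for every such triple the three determinants equal $1$, so that $e'=e+e''$, and $e'$ has multiplicity one. Then there are exactly three distinct directions. Since $\Sigma\geq5$, one of $e$ and $e''$ is repeated, and the mutation with $j=1$ produces a subseed of shape $(2,1;2)$. So (d) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:hyperbolic}}

\begin{prop}\label{prop:embedding}
Let $(Y,D)$ be an anticanonical pair of type $(0,0,d_3,\dots,d_n)$ with $n\geq4$. Suppose that its interior $U$ contains no complete curve and that $\varphi$ has finite image. Then there is an integer $m_0\geq1$ such that $U$ is isomorphic to an open subset of $V_m$ for every positive multiple $m$ of $m_0$.
\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=4$, Lemma \ref{lem:quadrant} gives a seed contained in $O_{(1,0)}\cup O_{(0,1)}$. Let $E$ and $E'$ be the exceptional curves over two of its points in the same orbit. The ratio of these points is $\varphi(E-E')^{\pm1}$, which is a root of unity. After rescaling $x$ and $y$, the seed consists of roots of unity, and the result follows.

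Suppose $n\geq5$. Let $Y_1$ be the blow-up of $D_1\cap D_2$, with exceptional curve $\Gamma$. Let $Y_p$ be the blow-up of $Y_1$ at a point $p\in\Gamma$ that is not a corner, with exceptional curve $E$. The interior $U_p$ of $Y_p$ contains $U$, and the boundary has type $(-1,-2,-1,d_3,\dots,d_n)$. Contracting $D_1$ and $D_2$ gives the type $(0,d_3+1,d_4,\dots,d_{n-1},d_n+1)$. Elementary transformations at the first component then give
\begin{equation}\label{eq:shorter}
(0,0,d_4,\dots,d_{n-1},d_n+d_3+2),
\end{equation}
which has length $n-1$. It remains to choose $p$ so that $U_p$ satisfies the two hypotheses.

Let $\Lambda\subset\Pic(Y_p)=\Pic(Y_1)\oplus\Z E$ be the lattice orthogonal to the boundary components. It does not depend on $p$. It is negative definite, because a boundary of type \eqref{eq:shorter} supports a divisor of positive square. For $\alpha=A-kE\in\Lambda$ with $A\in\Pic(Y_1)$, the value $\varphi_p(\alpha)$ is the restriction of $A$ to the boundary, twisted by $-kp$. As a function of $p\in\G_m$, it is a constant times $p^{\pm k}$.

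The classes with $k=0$ form the lattice $D^\perp$ of $Y$, on which $\varphi_p=\varphi$. If $\Lambda$ is larger, fix a class $\alpha_0\in\Lambda$ with $k\neq0$. Then $\varphi_p$ has finite image as soon as $\varphi_p(\alpha_0)$ is a root of unity. In either case, $\varphi_p$ has finite image for infinitely many $p$.

Let $C$ be an irreducible complete curve in $U_p$. Its class lies in $\Lambda$, we have $\varphi_p(C)=1$, and $C^2=-2$ by adjunction. Since $C\not\subset U$, it meets $E$, so its coefficient $k$ is not zero. The lattice $\Lambda$ has finitely many classes of square $-2$, and each one with $k\neq0$ lies in the kernel of $\varphi_p$ for only finitely many $p$. So $U_p$ contains no complete curve for all but finitely many $p$. A suitable $p$ therefore exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Both $U$ and $U'$ are in case (d) of Proposition \ref{prop:normal}. In particular, there is an \'etale morphism $W\to U'$ with $W$ of shape $(2,1;2)$. As $U'$ is affine, $W$ contains no complete curve. By Theorem \ref{thm:periods}, Proposition \ref{prop:embedding} applies to $U$. Let $m$ be a positive even multiple of $m_0$. By Lemma \ref{lem:shapes}(3), $W$ has an open subset $W_m$ of shape $(1,1;m)$. By Lemma \ref{lem:shapes}(1), $V_m$ is an \'etale cover of $W_m$ of degree $m$. The composition
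\[
U\hookrightarrow V_m\longrightarrow W_m\hookrightarrow W\longrightarrow U'
\]
is \'etale and has degree at least $m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The two fibred cases}

\begin{prop}\label{prop:unipotent}
Let $U=\{xy=P(z),\ z\neq0\}$, where $P$ has simple nonzero roots. Then $U$ has a dominant endomorphism of degree at least $2$ if and only if, after rescaling $z$, all the roots of $P$ are roots of unity.
\end{prop}

\begin{proof}
If the roots are $N$-th roots of unity and $k=N+1$, then $P(z)$ divides $P(z^k)$. The map $(x,y,z)\mapsto(x,\,yP(z^k)/P(z),\,z^k)$ is an endomorphism of degree $k$.

Conversely, let $\deg f\geq2$. We may assume that $P$ is not constant. The units of $\OO(U)$ are then the monomials in $z$, so $f^*z=\lambda z^k$ with $k\neq0$. The function $f^*x$ is a unit of $\C(z)[x^{\pm1}]$, so $f^*x=a(z)x^m$ with $m\neq0$. After composing $f$ with the exchange of $x$ and $y$ if necessary, $m>0$. Then $\deg f=m|k|$.

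Let $z_0$ be a root of $P$. Regularity of $f^*x$ along the line $\{z=z_0,\ y=0\}$ gives $\ord_{z_0}a\geq0$. Regularity of $f^*y=P(\lambda z^k)/(ax^m)$ along the line $\{z=z_0,\ x=0\}$ gives
\[
\ord_{z_0}P(\lambda z^k)\geq\ord_{z_0}a+m.
\]
The left-hand side is at most $1$. So $m=1$, $|k|\geq2$, and $\lambda z_0^k$ is a root of $P$. Rescale $z$ so that $\lambda=1$. The roots of $P$ now form a finite subset of $\C^*$ stable under $z\mapsto z^k$, so they are roots of unity.
\end{proof}

\begin{prop}\label{prop:pell}
Let $U$ be an affine surface with a cyclic completion $Y$ of type $(0,b)$, where $b\neq0$. If $U$ has a dominant endomorphism $f$ of degree at least $2$, then $U$ is isomorphic to $\Pi$, $\Pi\setminus L_+$ or $\Pi\setminus(L_+\cup L_-)$.
\end{prop}

\begin{proof}
Replace $f$ by $f^2$. By Corollary \ref{cor:fibration}, $f^*t=R(t)$ for a nonconstant polynomial $R$, and $f$ induces a map $\rho:D_2\to D_2$ with $t\circ\rho=R\circ t$.

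\emph{Step 1: the action on the base.} Every component $C$ of a fibre other than $D_1$ meets the boundary, so $-K_Y\cdot C=D_2\cdot C\geq1$. As $D_2$ is a bisection, such a fibre is either smooth or the union of two $(-1)$-curves meeting transversally. So $t$ has finitely many critical points on $U$. Since $f$ is \'etale, the same holds for $R(t)$. Hence $R'$ has no zero and $\deg R=1$.

The double cover $t:D_2\to\P^1$ has two branch values. They are finite because $D_1$ is transverse to $D_2$, and we may assume that they are $\pm1$. Now $\rho$ has degree one, so $R$ preserves $\{\pm1\}$. Replacing $f$ by its square again, we get $f^*t=t$.

\emph{Step 2: the fibres over $t_0\neq\pm1$ are smooth.} Suppose that such a fibre is reducible, and let $A=\C[[t-t_0]]$. Over $A$ the curve $D_2$ splits into two disjoint sections, one through each component of the fibre. Contracting one component gives $\P^1_A$ with the sections $0$ and $\infty$. Hence
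\[
U_A\simeq\Spec A[u,w]/(uw-(t-t_0)).
\]
On the generic fibre, $f$ is an endomorphism of $\G_m$ of degree $m=\deg f$. Up to composing with the exchange of $u$ and $w$, we have $f^*u=au^m$, with $a$ in the fraction field of $A$. Regularity of $f^*u$ along $\{w=0\}$ gives $\ord a\geq0$. The order of $f^*w$ along $\{u=0\}$ is then $1-\ord a-m<0$, a contradiction.

\emph{Step 3: identification of $U$.} Let $j\in\{0,1,2\}$ be the number of reducible fibres. We show that $j$ determines $U$. Contract one component of each reducible fibre. We obtain a Hirzebruch surface $\mathbf F_k$, whose anticanonical boundary consists of the fibre $D_1$ and a smooth bisection, still denoted by $D_2$. The surface $Y$ is the blow-up of $\mathbf F_k$ at $j$ of the two ramification points of $D_2$.

A section $C$ of square $-k$ satisfies $2-k=1+C\cdot D_2$, so $k\leq1$. If $k=0$, blow up a corner and contract $D_1$. This does not change the interior, so we may assume $k=1$. Then $C$ is disjoint from $D_2$. Contracting $C$ gives $\P^2$ with a smooth conic, a secant line, and a point of that line not on the conic. This configuration is unique up to a projective transformation. Indeed, we can take the conic $t^2+u^2=1$, the line at infinity, and the base point of the pencil of lines $t=\text{const}$. The symmetry $t\mapsto-t$ exchanges the two ramification points. So $U$ depends only on $j$.

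The conic bundle $x^2-(t^2-1)y^2=w^2$ extends to a smooth projective surface with a smooth fibre at infinity \cite[\S3]{Ko}. It completes $\Pi$ by this fibre and the bisection $\{w=0\}$. Its reducible fibres lie exactly over the branch values $\pm1$. So $\Pi$ is the surface with $j=2$. Contracting the closure of $L_+$, or of both $L_+$ and $L_-$, gives the surfaces with $j=1$ and $j=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a dominant endomorphism of $U$ that is not an automorphism. By Lemma \ref{lem:etale}, $\deg f\geq2$. Write $U=U(S)$ and replace $f$ by $f^2$, so that $c>0$. We go through the cases of Proposition \ref{prop:normal}.

In case (a), $f$ is proper by Corollary \ref{cor:finite}. Lemma \ref{lem:etale} then gives $|S|=\chi(U)=0$, so $U\simeq\G_m^2$ and (2) holds. In case (b), Proposition \ref{prop:unipotent} gives (2). In case (c), Proposition \ref{prop:pell} gives (3). In case (d), Corollary \ref{cor:degree} gives (1).

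Conversely, the surfaces in (1) have endomorphisms of degree at least $2$ by Theorem \ref{thm:hyperbolic} with $U'=U$, and those in (2) by Proposition \ref{prop:unipotent}. The squaring map
\[
(x,y,t)\longmapsto(2x^2-1,\ 2xy,\ t)
\]
is an endomorphism of $\Pi$ of degree $2$ whose image avoids $L_+\cup L_-$. It therefore restricts to each surface in (3).

Finally, dominant endomorphisms of $\G_m^2$ are finite. For every other $U$ we have $\chi(U)>0$. By Lemma \ref{lem:etale}, its non-invertible dominant endomorphisms are exactly its non-proper \'etale endomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(1) Blowing up the node gives a cyclic completion of type $(5,-1)$. So $\tau=-7$, and the periods are rational because $D^\perp=0$.

(2) The spectrum $U$ of this algebra has shape $(a,b;1)$, and its seed consists of roots of unity. The lattice $D^\perp$ is generated by differences of exceptional curves over points with the same direction, so the periods are rational. By \eqref{eq:trace}, $\tau(U)=2-ab$. The surfaces in cases (2) and (3) of Theorem \ref{thm:main} have $\tau=2$ and $\tau=-2$ respectively. So the theorem gives the result when $ab\neq4$.

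If $\{a,b\}=\{1,4\}$, then $\chi(U)=5$. The surfaces in case (3) have Euler characteristic at most $4$, so $U$ is not in the list. If $a=b=2$, then $U\simeq V_2$. By Lemma \ref{lem:shapes}, $V_2$ has an open subset of shape $(1,1;2)$, and $V_2$ is a double cover of that subset.
\end{proof}

\section{Proof of Theorem \ref{thm:elliptic}}

\subsection{Plane cubics}
Let $Y=\{w^3=G(x,y,z)\}\subset\P^3$. This is a smooth cubic surface, its hyperplane section $E=\{w=0\}$ is isomorphic to $C$, and $U=Y\setminus E$ is the surface $\{G=1\}$. The projection $\pi:U\to\P^2\setminus C$ is finite and \'etale of degree $3$.

Contract six disjoint lines of $Y$ to obtain $\P^2$. Each of them meets $E$ transversally at one point. So $E$ maps isomorphically onto a smooth plane cubic $C'$, which passes through the images of the six lines. Isomorphic smooth plane cubics are projectively equivalent. We therefore get an open embedding
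\[
\iota:\P^2\setminus C\simeq\P^2\setminus C'\hookrightarrow U,
\]
whose image is the complement of six affine lines. The endomorphisms $\pi\circ\iota$ of $\P^2\setminus C$ and $\iota\circ\pi$ of $U$ are \'etale of degree $3$. They are not proper, since the Euler characteristics of these surfaces are $3$ and $9$. This proves (1).

\subsection{Periods of del Pezzo complements}
Let $f$ be a dominant endomorphism of $U=Y\setminus E$ that is not an automorphism. By Lemma \ref{lem:etale}, $f^*\omega=c\,\omega$ and $\deg f\geq2$. The only divisorial valuation along which $\omega$ has a pole is $\ord_E$. By \eqref{eq:ramification}, it is the only valuation lying over $\ord_E$. Let $r$ be its ramification index, and let $\delta$ be the degree of the induced map $\rho:E\to E$. Then $\deg f=r\delta$. Taking residues gives $c\Res\omega=r\rho^*\Res\omega$, so
\[
|c|^2=r^2\delta=r\deg f.
\]
With the notation of the proof of Lemma \ref{lem:hodge}, $\tilde f^*E=r\pi^*E+Z$, where $Z$ is $\pi$-exceptional. Thus $(\deg f)E^2=r^2E^2+Z^2\leq r^2E^2$. Hence $r\geq2$ and $|c|>\sqrt{\deg f}$.

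The residue identifies $H^2(U,\Q)/\Pic(U)_\Q$ with $H^1(E,\Q)$. Over $\C$, this quotient is spanned by the classes of $\omega$ and $\bar\omega$. So the characteristic polynomial of $f^*$ on it is $Q(T)=(T-c)(T-\bar c)$, which therefore has rational coefficients. By Lemma \ref{lem:hodge}, $Q(f^*)$ is invertible on $\Pic(U)_\Q$. The kernel of $Q(f^*)$ is then a plane in $H^2(U,\Q)$ whose complexification contains the class of $\omega$. So the periods of $\omega$ form a finitely generated subgroup of $\C$ of rank at most $2$. This group contains $2\pi i$ times the period lattice of $\Res\omega$ on $E$, so it is a lattice. This proves (2). \qed

\end{document}
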